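# Necessary and sufficient conditions for the large deviation principle for renewal–reward processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a renewal–reward process with arbitrary positive waiting times and rewards in a separable Banach space. We give necessary and sufficient conditions, on the law of one cycle, for the weak large deviation principle, for exponential tightness, and for the full principle with a good rate function. When the principle fails, we find the subsequential rate functions and the optimal lower bound, which can be strictly better than the known one. In finite dimension we also prove upper bounds without exponential moments, and we give examples showing their limits.

## 1. Setting and previous results

Let $\mathcal X$ be a real separable Banach space. Let $Z_i=(S_i,X_i)$ be i.i.d. copies of $Z=(S,X)\in(0,\infty)\times\mathcal X$, with any dependence between $S$ and $X$. Put
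$$\Sigma_n=(T_n,Y_n)=Z_1+\dots+Z_n,\qquad N_t=\max\{n\ge0:T_n\le t\},\qquad W_t=Y_{N_t}.$$
Let $\mu_t$ be the law of $W_t/t$. Write $\underline L(A)$ and $\overline L(A)$ for the lower and upper limits of $t^{-1}\ln\mu_t(A)$ as $t\to\infty$.

A *rate function* is a lower semicontinuous (lsc) map $I:\mathcal X\to[0,\infty]$. It is *good* if its sublevel sets are compact. The *lower bound* is $\underline L(G)\ge-\inf_GI$ for all open $G$. The *upper bound for $F$* is $\overline L(F)\le-\inf_FI$. The *weak* large deviation principle (LDP) consists of the lower bound and the upper bound for compact sets. The *full* LDP requires the upper bound for all closed sets.

Set
$$h(u)=-\ln\mathbb P[S>u],\qquad \ell_s=\liminf_{u\to\infty}\frac{h(u)}u,\qquad \ell_i=\limsup_{u\to\infty}\frac{h(u)}u.$$
For $\theta=(\zeta,\varphi)\in\mathbb R\times\mathcal X^*$ write $\theta(s,x)=\zeta s+\varphi(x)$, and define
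$$\Lambda(\theta)=\ln\mathbb E e^{\theta(Z)},\qquad \Theta=\{\Lambda\le0\},\qquad \Upsilon(z)=\sup_{\theta\in\Theta}\theta(z).$$
The function $\Upsilon$ is nonnegative, lsc, subadditive and positively homogeneous. By Lemma 1 below it is the function $\Upsilon$ of [Z1]. With the convention $0\cdot\infty=0$, define the convex functions
$$I^\ell(w)=\min_{\beta\in[0,1]}\{\Upsilon(\beta,w)+(1-\beta)\ell\},\qquad I_s=I^{\ell_s},\qquad I_i=I^{\ell_i}.$$
Finally, let
$$\kappa=\Upsilon(1,0)=\sup\{\zeta:\mathbb E e^{\zeta S+\varphi(X)}\le1\text{ for some }\varphi\in\mathcal X^*\}.$$

**Previous results.** Zamparo [Z1, Theorem 1.1] proved the following.

1. The lower bound holds with $I_i$, and the upper bound for compact sets holds with $I_s$.
2. The upper bound holds for open or closed convex sets if $\ell_s<\infty$ or $I_s(0)<\infty$. It can fail otherwise.
3. $I_s$ is good, and the upper bound holds for all closed sets, in two cases:
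   - $\dim\mathcal X<\infty$ and $\mathbb E e^{\zeta S+\sigma\|X\|}<\infty$ for some $\zeta\le0<\sigma$;
   - $\dim\mathcal X=\infty$ and $\mathbb E e^{\sigma S+\sigma\|X\|}<\infty$ for all $\sigma>0$.

The infinite-dimensional hypothesis excludes even exponential waiting times.

Logachov, Mogulskii and Prokopenko [LMP], continuing work of Borovkov and Mogulskii (see [B]), obtained the same open-set and closed-set bounds in $\mathbb R^d$ under the same moment condition. They use the dual formula for $\Upsilon$ and show that $I^\ell=\Upsilon(1,\cdot)$ exactly when $\ell\ge\kappa$. Related results for real rewards are in [CCC] and [Z2]. K. Borovkov [KB] gives nearly matching conditions for the local LDP of a general family in $\mathbb R^d$, in terms of limits of its truncated Laplace transforms. That oscillating tails can destroy an LDP was shown for a particle model in [LMZ].

## 2. New results

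Consider a tail condition and a moment condition.

**(T)** $\ell_i=\ell_s$, or $\kappa\le\ell_s$.

**(M)** $\mathbb E e^{\sigma\|X\|-S}<\infty$ for some $\sigma>0$, and for every $\sigma>0$ there is a finite-dimensional subspace $V$ with $\mathbb E e^{\sigma\operatorname{dist}(X,V)-S}<\infty$.

**Theorem 1.** *Let the law of $(S,X)$ be arbitrary.*

- *(a) The weak LDP holds, with some rate function, if and only if (T) holds.*
- *(b) The full LDP holds with some good rate function if and only if (T) and (M) hold.*
- *(c) If $\mathcal X=\mathbb R$, the full LDP holds if and only if (T) holds.*

*In each case the rate function is $I_s=I_i$.*

The sufficiency in (a) follows quickly from [Z1]. In finite dimension, (M) is equivalent by Jensen's inequality to the hypothesis of [Z1, LMP]. The new assertions are the necessity of (T) and (M) in every dimension, the sufficiency of (M) in infinite dimension, and the absence of any further hypothesis in (c).

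The next theorem applies whether or not (T) holds. We say that a sequence $t_k\to\infty$ has *profile* $g:[0,1]\to[0,\infty]$ if $g$ is nondecreasing and left-continuous, $g(0)=0$, and
$$g(u)\le\liminf_k\frac{h(ut_k)}{t_k}\quad(0\le u\le1),\qquad \limsup_k\frac{h(ut_k)}{t_k}\le g(v)\quad(0\le u<v\le1).\tag{1}$$
Every sequence has a subsequence with a profile. Indeed, extract a subsequence along which $h(qt_k)/t_k\to\tilde g(q)\in[0,\infty]$ for all rational $q\in[0,1]$, and put $g(u)=\sup_{q<u}\tilde g(q)$ for $u>0$.

Let $\mathcal G$ be the set of all profiles, and define
$$I_g(w)=\min_{\beta\in[0,1]}\{\Upsilon(\beta,w)+g(1-\beta)\},\qquad \bar I=\sup_{g\in\mathcal G}I_g.$$
These are rate functions, because $\Upsilon$ and $g$ are lsc and $[0,1]$ is compact. By (1), $\ell_su\le g(u)\le\ell_iu$. Hence
$$I_s\le I_g\le\bar I\le I_i.$$

**Theorem 2 (exact rates).** *Let the law of $(S,X)$ be arbitrary.*

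- *(a) Along any sequence $t_k$ with profile $g$, the weak LDP holds with rate function $I_g$.*
- *(b) For every $w$, with $B(w,\delta)$ the open ball,*
$$\lim_{\delta\downarrow0}\overline L(B(w,\delta))=-I_s(w),\qquad \lim_{\delta\downarrow0}\underline L(B(w,\delta))=-\bar I(w).$$
- *(c) A rate function $I$ satisfies the lower bound if and only if $I\ge\bar I$. It satisfies the upper bound for compact sets if and only if $I\le I_s$.*

Section 4 gives an example with $I_s(0)=\frac14$, $\bar I(0)=\frac13$ and $I_i(0)=\frac12$. So the lower bound of [Z1, LMP] is not optimal in general.

**Theorem 3 (exponential tightness).** *The following are equivalent.*

- *(i) Condition (M).*
- *(ii) The gauge $q$ of some compact convex symmetric set satisfies $\mathbb E e^{q(X)-S}<1$.*
- *(iii) For each $a>0$ there is a compact set $K$ with $\overline L(K^c)\le-a$.*
- *(iv) $I_s$ is good and satisfies the upper bound for all closed sets.*
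- *(v) Some good rate function satisfies the upper bound for all closed sets.*

For example, (M) holds for **every** law of $S$ if $\mathbb E e^{\sigma\|X\|}<\infty$ for all $\sigma$. It also holds if $X/S$ lies in a compact set.

Boundedness of $X/S$ is not enough. Take $\mathbb P[S=n]=2^{-n}$ and $X=Se_S$, where $(e_n)$ is an orthonormal basis of a Hilbert space. Then $\operatorname{dist}(e_n,V)\to1$ for every finite-dimensional $V$, so the second part of (M) fails at $\sigma=2$.

For i.i.d. sums, the use of compact gauges is due to de Acosta [dA], and criteria of the type (M) are due to Arcones [A].

The last theorem does not assume (M). Let $A^\delta$ be the open $\delta$-neighbourhood of $A$. The *extended upper bound* (compare [BM]) is
$$\overline L(A)\le-\inf_{A^\delta}I_s\qquad\text{for every }\delta>0.\tag{2}$$
If $I_s$ is good and $A$ is closed, (2) is equivalent to the usual upper bound.

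In finite dimension, let $F_\infty$ be the set of limits of $w_k/\|w_k\|$ with $w_k\in F$ and $\|w_k\|\to\infty$. Put
$$\mathcal D=\{\varphi:\mathbb E e^{\varphi(X)-cS}<\infty\text{ for some }c\},\qquad R=\{v:\varphi(v)\le0\text{ for all }\varphi\in\mathcal D\}.$$

**Theorem 4 (without exponential moments).**

- *(a) The bound (2) holds for every convex Borel set $A$. If $I_s$ is finite at an interior point of $A$, then $\overline L(A)\le-\inf_AI_s$.*
- *(b) If $\dim\mathcal X<\infty$ and $\mathbb E[\|X\|^pe^{-S}]<\infty$ for all $p>0$, then (2) holds for every Borel set.*
- *(c) If $\dim\mathcal X<\infty$, then $\overline L(F)\le-\inf_FI_s$ for every closed $F$ with $F_\infty\cap\partial R=\emptyset$. In dimension one this covers all closed sets.*

A moment-free closed-set bound for a related real process, an additive functional under resetting, is in [Z2]. Section 7 shows that the last assertion of (c) fails in the plane, and that no single polynomial moment suffices in (b). We do not characterize the full LDP with a rate function that is not good when $\dim\mathcal X\ge2$.

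## 3. Preliminaries

Let $J(z)=\sup_\theta\{\theta(z)-\Lambda(\theta)\}$. The only large deviation theorem we use is Cramér's lower bound in a separable Banach space, which needs no moments ([BZ]; [DZ, Theorem 6.1.3]):
$$\liminf_n\tfrac1n\ln\mathbb P[\Sigma_n/n\in O]\ge-\inf_OJ\qquad\text{for open }O\subset\mathbb R\times\mathcal X.$$
The two lemmas of this section are essentially known [Z1, LMP]. We prove them in the form we need.

**Lemma 1.** *$\Upsilon$ is the lsc regularization of $\Upsilon_0(z)=\inf_{\gamma>0}\gamma J(z/\gamma)$. Moreover, $\inf_w\Upsilon(1,w)=0$.*

*Proof.* Fix $\theta$. For large $r$ put
$$m_r=\mathbb E[e^{\theta(Z)};\|Z\|\le r],\qquad z_r=m_r^{-1}\,\mathbb E[Ze^{\theta(Z)};\|Z\|\le r].$$
Jensen's inequality gives $\Lambda(\theta')\ge\ln m_r+(\theta'-\theta)(z_r)$ for all $\theta'$. Hence $J(z_r)\le\theta(z_r)-\ln m_r$. Letting $r\to\infty$, the convex conjugate of $J$ satisfies $J^*(\theta)\ge\Lambda(\theta)$. The reverse inequality holds by the definition of $J$.

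The function $\Upsilon_0$ is nonnegative and not identically infinite. It is convex because $\gamma J(z/\gamma)$ is jointly convex. Its conjugate is $\sup_{\gamma>0}\gamma\Lambda(\theta)$, which equals $0$ on $\Theta$ and $\infty$ elsewhere. The Fenchel–Moreau theorem gives the first claim.

Now take $\theta=0$ and write $z_r=(s_r,x_r)$. Then
$$\Upsilon(1,x_r/s_r)\le J(z_r)/s_r\le-(\ln m_r)/s_r\to0,$$
because $m_r\to1$ and $s_r\to\mathbb ES\in(0,\infty]$. ∎

From now on we fix $w_0$ with $\Upsilon(1,w_0)\le1$. Let $U=\sum_{n\ge0}\mathbb P[\Sigma_n\in\cdot\,]$ be the renewal measure. Splitting according to the value of $N_t$ gives
$$\mu_t(A)=\int\mathbf 1\{s\le t,\ x\in tA\}\,e^{-h(t-s)}\,U(ds,dx).\tag{3}$$

**Lemma 2.**

- *(a) If $O$ is open and $z\in O$, then $\liminf_t\frac1t\ln\sup_n\mathbb P[\Sigma_n\in tO]\ge-\Upsilon(z)$.*
- *(b) $\Upsilon(z)=\sup\{\theta(z):\Lambda(\theta)<0\}$. If $\Lambda(\theta)<0$, then $U\{\theta\ge r\}\le C_\theta e^{-r}$ for all real $r$.*
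- *(c) There is $c>0$ with $\mathbb P[\|W_u\|\le cu]\ge\frac12e^{-cu}$ for all $u\ge0$.*

*Proof.* (a) Take $z'\in O$, $\gamma>0$ and $n=\lceil\gamma t\rceil$. Some open ball $O'$ around $z'/\gamma$ satisfies $(n/t)O'\subset O$ for large $t$. By Cramér's bound, the lower limit is at least $-\gamma J(z'/\gamma)$. Optimize over $\gamma$ and $z'$, and use Lemma 1.

(b) If $(\zeta,\varphi)\in\Theta$, then $\Lambda(\zeta-\varepsilon,\varphi)<0$ for every $\varepsilon>0$, because $S>0$. This gives the first claim. The second follows from Markov's inequality and $\int e^\theta\,dU=(1-e^{\Lambda(\theta)})^{-1}$.

(c) Choose $m,M>0$ with $\mathbb P[S\ge m,\|X\|\le M]\ge\frac12$. The first $\lfloor u/m\rfloor+1$ steps all satisfy these inequalities with probability at least $2^{-u/m-1}$. On that event $N_u\le u/m$, so $\|W_u\|\le Mu/m$. ∎

## 4. Exact rates and the weak LDP

### Proof of Theorem 2(a)

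*Lower bound.* Let $G$ be open, let $B(w,2\delta)\subset G$, and let $\beta$ attain the minimum in $I_g(w)$.

Suppose first that $\beta<1$. For small $\varepsilon>0$, the open set $O=(\beta+\varepsilon/2,1)\times G$ contains $z=(\beta,w)+\varepsilon(1,w_0)$. By subadditivity, $\Upsilon(z)\le\Upsilon(\beta,w)+\varepsilon$. By (3),
$$\mu_t(G)\ge U(tO)\,e^{-h((1-\beta-\varepsilon/2)t)}.$$
Lemma 2(a) and (1) now give
$$\liminf_kt_k^{-1}\ln\mu_{t_k}(G)\ge-\Upsilon(\beta,w)-\varepsilon-g(1-\beta)=-I_g(w)-\varepsilon.$$

Suppose next that $\beta=1$, and let $c$ be as in Lemma 2(c). For small $\varepsilon$ we have $2c\varepsilon<\delta$, and $O=(1-2\varepsilon,1)\times B(w,\delta)$ contains $(1-\varepsilon)(1,w)$. On the event $\{\Sigma_n\in tO\}$,
$$W_t=Y_n+W'_{t-T_n},\qquad 0<t-T_n<2\varepsilon t,$$
where $W'$ is a copy of $W$ independent of $\Sigma_n$. Therefore
$$\mu_t(G)\ge\tfrac12e^{-2c\varepsilon t}\sup_n\mathbb P[\Sigma_n\in tO],$$
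and Lemma 2(a) gives $\underline L(G)\ge-\Upsilon(1,w)-2c\varepsilon=-I_g(w)-2c\varepsilon$.

In both cases, let $\varepsilon\downarrow0$.

*Upper bound.* We show that for every $w$ and every real $\lambda<I_g(w)$ there is $\delta>0$ with
$$\limsup_kt_k^{-1}\ln\mu_{t_k}(B(w,\delta))\le-\lambda.\tag{4}$$
The bound for compact sets then follows by taking a finite cover.

Fix $\beta\in[0,1]$. By Lemma 2(b), we can choose $\theta$ with $\Lambda(\theta)<0$ and a real $b<g(1-\beta)$ such that $\theta(\beta,w)+b>\lambda$. There are a relatively open neighbourhood $Q$ of $\beta$ in $[0,1]$ and a number $\delta_\beta>0$ such that:

- $\theta>\lambda-b$ on $Q\times B(w,\delta_\beta)$;
- for large $k$, $h((1-y)t_k)\ge bt_k$ for all $y\in Q$.

The first property follows from continuity. The second is trivial when $\beta=1$, since then $b<0$. When $\beta<1$, left-continuity gives $u<1-\beta$ with $g(u)>b$. We take $Q\subset[0,1-u)$ and apply (1).

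For $A=B(w,\delta_\beta)$, Lemma 2(b) shows that the part of (3) with $s/t_k\in Q$ is at most
$$e^{-bt_k}\,U\{\theta\ge(\lambda-b)t_k\}\le C_\theta e^{-\lambda t_k}.$$
Cover $[0,1]$ by finitely many such $Q$, and let $\delta$ be the smallest of the corresponding radii. This proves (4). ∎

### Proof of Theorem 2(b)

The proof of (4) used only left-continuity, $g(0)=0$, and the first inequality in (1). These hold for $g(u)=\ell_su$ as $t\to\infty$ through all real values. Hence $\lim_\delta\overline L(B(w,\delta))\le-I_s(w)$.

For the reverse inequality, by part (a) it suffices to find $g\in\mathcal G$ with $I_g(w)\le I_s(w)$. Let $\beta$ attain the minimum in $I_s(w)$. If $\beta=1$, any profile works. Otherwise choose $r_k\to\infty$ with $h(r_k)/r_k\to\ell_s$, and let $g$ be the profile of a subsequence of $r_k/(1-\beta)$. Then (1) gives $g(1-\beta)\le(1-\beta)\ell_s$, as required.

For fixed $\delta$, the lower limit $\underline L(B(w,\delta))$ is attained along some sequence with a profile. By (a) it is at least $-\bar I(w)$. Conversely, (4) gives $\lim_\delta\underline L(B(w,\delta))\le-I_g(w)$ for every $g\in\mathcal G$. ∎

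### Proof of Theorem 2(c)

The assertion about the lower bound is immediate from (b). If $I\le I_s$, the upper bound for compact sets follows from (b) by a finite cover.

Conversely, suppose that $I$ satisfies the upper bound for compact sets, and let $I_s(w)<\infty$. By (b) and inner regularity, there are $t_k\ge k$ and compact sets $K_k\subset B(w,1/k)$ with
$$t_k^{-1}\ln\mu_{t_k}(K_k)\ge-I_s(w)-1/k.$$
The set $\{w\}\cup\bigcup_{k\ge m}K_k$ is compact and lies in $B(w,1/m)$. The upper bound for this set gives $\inf_{B(w,1/m)}I\le I_s(w)$. Let $m\to\infty$ and use lower semicontinuity. ∎

### Proof of Theorem 1(a)

By Theorem 2(c), a weak LDP holds exactly when $\bar I=I_s$, and its rate function is then $I_s$.

If $\ell_i=\ell_s$, then $I_i=I_s$. If $\kappa\le\ell_s$, subadditivity gives
$$\Upsilon(1,w)\le\Upsilon(\beta,w)+(1-\beta)\kappa\le\Upsilon(\beta,w)+(1-\beta)\ell_s,$$
so $I_i\le\Upsilon(1,\cdot)\le I_s$. Thus (T) implies $I_s=\bar I=I_i$.

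For the converse we need only $\bar I(0)=I_s(0)$. Suppose that $\ell_s<\kappa$. Since $\Upsilon(\beta,0)=\beta\kappa$, we have $I_s(0)=\ell_s<\infty$. For any $g\in\mathcal G$, with minimizer $\beta$ in $I_g(0)$,
$$\ell_s=I_g(0)=\beta\kappa+g(1-\beta)\ge\beta\kappa+(1-\beta)\ell_s.$$
This forces $\beta=0$. So $g(1)=\ell_s$ for every profile $g$.

Now fix $u\in(0,1)$ and choose $r_k\to\infty$ with $h(r_k)/r_k\to\ell_i$. Let $g$ be the profile of a subsequence of $r_k/u$. By (1), $u\ell_i\le g(1)=\ell_s$. Letting $u\uparrow1$ gives $\ell_i=\ell_s$. ∎

### Example: $I_i$ is not optimal

Let $h=0$ on $[0,1)$ and $h=2^{j-1}$ on $[2^j,2^{j+1})$ for $j\ge0$. Then $\ell_s=\frac14$ and $\ell_i=\frac12$. Let $X=S+\sqrt S\,\xi$, where $\xi$ is standard normal and independent of $S$. Then (M) holds, $\Theta=\{\zeta+\varphi+\varphi^2/2\le0\}$, and $\kappa=\frac12$.

Write $t_k=2^{j_k}r_k$ with $r_k\in[1,2]$, and pass to a subsequence along which $r_k$ converges. This shows that the profiles are exactly the functions $g_r$, $r\in(1,2]$, given by
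$$g_r(u)=2^{j-1}/r\qquad\text{for }2^j<ru\le2^{j+1},\ j\in\mathbb Z.$$
(The limit $r=1$ gives the same function as $r=2$.) The minimum of $(1-u)/2+g_r(u)$ is attained at $u=1$ or at $u=1/r$, so
$$I_{g_r}(0)=\min\Big\{\frac1{2r},\ \frac12-\frac1{4r}\Big\}.$$
This is largest at $r=3/2$. Hence $\bar I(0)=\frac13$, whereas $I_s(0)=\frac14$ and $I_i(0)=\frac12$.

## 5. Exponential tightness

Let $q:\mathcal X\to(-\infty,\infty]$ be measurable and subadditive, with $q(0)=0$. Suppose that $\rho=\mathbb E e^{q(X)-cS}<1$ for some $c\ge0$. Since $T_{N_t}\le t$, Markov's inequality gives
$$\mathbb P[q(W_t)>rt]\le\sum_{n\ge0}\mathbb P\Big[\sum_{i\le n}\big(q(X_i)-cS_i\big)>(r-c)t\Big]\le\frac{e^{(c-r)t}}{1-\rho}.\tag{5}$$

### Proof of Theorem 3

**(i)⇒(ii).** Fix $\rho\in(\mathbb E e^{-S},1)$. By dominated convergence, $\mathbb E e^{\sigma\|X\|-S}\le\rho$ for some small $\sigma>0$.

For $j\ge2$, take the subspace that (M) provides for the parameter $4^j$, and adjoin more and more terms of a dense sequence in $\mathcal X$. The distance from $X$ to the subspace decreases to zero. Dominated convergence therefore yields a finite-dimensional $V_j$ with $\mathbb E e^{4^j\operatorname{dist}(X,V_j)-S}\le\rho$. Define
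$$q(x)=\tfrac12\sigma\|x\|+\sum_{j\ge2}2^{-j}\,4^j\operatorname{dist}(x,V_j).$$
The weights $\frac12,\frac14,\dots$ sum to one, so convexity of the exponential gives $\mathbb E e^{q(X)-S}\le\rho$.

The set $K=\{q\le1\}$ is closed, convex, symmetric and bounded, and its gauge is $q$. For every $j\ge2$ it lies within distance $2^{-j}$ of $V_j$. Hence it is totally bounded, and so compact.

**(ii)⇒(iii).** By (5) with $c=1$, the compact set $rK$ satisfies $\overline L((rK)^c)\le1-r$.

**(iii)⇒(iv).** Let $K$ be compact with $\overline L(K^c)\le-a$. Theorem 2(b) gives $I_s\ge a$ outside $K$. Since $a$ is arbitrary, $I_s$ is good. For closed $F$, the upper bound for the compact set $F\cap K$ gives $\overline L(F)\le\max\{-\inf_FI_s,-a\}$. Let $a\to\infty$.

**(iv)⇒(v)** is trivial.

**(v)⇒(i).** Let $I$ be the good rate function, and put $K=\{I\le2\}$. We claim that every continuous seminorm $p$ with $p<1$ on $K$ satisfies
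$$\mathbb E e^{p(X)/4-S}<\infty.\tag{6}$$

The upper bound for the closed set $\{p\ge1\}$ gives an integer $n_0\ge1$ such that
$$\mathbb P[p(W_t)\ge t]\le e^{-t}\qquad\text{for all real }t\ge n_0.$$
Let $n\ge n_0$ be an integer. On the event $\{S_1\le n,\ p(X_1)\ge4n\}$ we have
$$W_{2n}=X_1+W'_u,\qquad u=2n-S_1\in[n,2n),$$
where $W'$ is a copy of $W$ independent of $Z_1$. Given $Z_1$, we have $p(W'_u)<u$ with probability at least $1-e^{-1}>\frac12$. In that case $p(W_{2n})>2n$. Therefore
$$\mathbb P[S\le n,\ p(X)\ge4n]\le2e^{-2n}.$$
Put $\eta=p(X)/4$. Separating the cases $S>n$ and $S\le n$,
$$\mathbb E[e^{\eta-S};\,n\le\eta<n+1]\le e\,\mathbb P[n\le\eta<n+1]+2e^{1-n}.$$
The right side is summable over $n\ge n_0$, which proves (6).

Since $K$ is bounded, (6) applies to $p=4\sigma\|\cdot\|$ for small $\sigma$. For arbitrary $\sigma$, it applies to $p=4\sigma\operatorname{dist}(\cdot,V)$, where $V$ is spanned by a finite $1/(8\sigma)$-net of $K$. This gives (M). ∎

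Theorem 1(b) follows from Theorem 1(a) and Theorem 3.

## 6. Bounds without exponential moments

As in [LMP], we may discard the event $\{N_t>t^2\}$, because
$$\mathbb P[N_t>t^2]\le e^t(\mathbb E e^{-S})^{t^2}\tag{7}$$
decays faster than any exponential.

**Lemma 3.** *For each real $\ell<\ell_s$ there is a constant $c_\ell$ such that, for all $t>0$ and all closed convex $C\subset\mathcal X$,*
$$\mathbb P[W_t/t\in C,\ N_t\le t^2]\le c_\ell(1+t^2)\exp\big(-t\inf_CI^\ell\big).$$

*Proof.* Finite Borel measures on $\mathcal X$ are inner regular, and the closed convex hull of a compact set is compact. So we may assume that $C$ is compact, convex and nonempty.

Choose $c_\ell$ with $e^{-h(u)}\le c_\ell e^{-\ell u}$ for all $u\ge0$. For $\theta\in\Theta$ put
$$m(\theta)=\min_{(\beta,w)\in[0,1]\times C}\{\theta(\beta,w)+(1-\beta)\ell\}.$$
For every $n\ge0$,
$$\mathbb P[W_t/t\in C,\ N_t=n]\le c_\ell\,\mathbb E\big[e^{-\ell(t-T_n)};\ \Sigma_n/t\in[0,1]\times C\big]\le c_\ell e^{-tm(\theta)}\,\mathbb E e^{\theta(\Sigma_n)}\le c_\ell e^{-tm(\theta)}.$$
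The expression minimized in $m(\theta)$ is affine and continuous in $\theta$ and in $(\beta,w)$. The set $\Theta$ is convex, and $[0,1]\times C$ is compact and convex. Under these conditions the minimax theorem [Si] allows us to exchange supremum and minimum, so $\sup_\Theta m=\inf_CI^\ell$. Now sum over $n\le t^2$. ∎

**Lemma 4.** *If $0<a<\inf_{A^\delta}I_s$, there is a real $\ell<\ell_s$ with $I^\ell\ge a$ on $A^{\delta/2}$.*

*Proof.* If $\ell_s<\infty$, use $I^\ell\ge I_s-(\ell_s-\ell)$ with $\ell$ close to $\ell_s$.

If $\ell_s=\infty$, take $\ell\ge1$ with $a\|w_0\|/\ell<\delta/2$. Suppose that $\Upsilon(\beta,w)+(1-\beta)\ell<a$ for some $w\in A^{\delta/2}$ and $\beta\in[0,1]$. Then $1-\beta<a/\ell$, so $w'=w+(1-\beta)w_0$ lies in $A^\delta$. But
$$I_s(w')=\Upsilon(1,w')\le\Upsilon(\beta,w)+(1-\beta)<a,$$
a contradiction. ∎

### Proof of Theorem 4

The bound (2) is trivial if $\inf_{A^\delta}I_s=0$. Otherwise, fix $a$ and $\ell$ as in Lemma 4. To prove (2) it suffices to show that $\overline L(A)\le-a$.

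**(a)** Apply Lemma 3 to the closure of $A$, which lies in $A^{\delta/2}$, and use (7). This proves (2).

Now suppose that $B(v,r)\subset A$ and $I_s(v)<\infty$. For $\varepsilon\in(0,1)$ and $w\in A^{\varepsilon r}$, convexity of $A$ gives $(1-\varepsilon)w+\varepsilon v\in A$. Since $I_s$ is convex and nonnegative,
$$\inf_AI_s\le\inf_{A^{\varepsilon r}}I_s+\varepsilon I_s(v).$$
Combine this with (2) and let $\varepsilon\downarrow0$.

**(b)** Let $d=\dim\mathcal X$ and fix $\varepsilon>0$. If $N_t\le t^2$ and $\|W_t/t\|>e^{\varepsilon t}$, then some $i\le t^2$ has $S_i\le t$ and $\|X_i\|>e^{\varepsilon t}/t$. For every $p$, this has probability at most
$$t^{2+p}\,e^{(1-p\varepsilon)t}\,\mathbb E[\|X\|^pe^{-S}].$$
So this probability decays faster than any exponential.

The set $A\cap\{\|w\|\le e^{\varepsilon t}\}$ can be covered by $O(e^{d\varepsilon t})$ closed balls of radius $\delta/3$ centred in $A$. Each ball lies in $A^{\delta/2}$. The constant in Lemma 3 does not depend on the ball, so $\overline L(A)\le d\varepsilon-a$. Let $\varepsilon\downarrow0$.

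**(c)** Suppose first that $F_\infty$ meets the interior of the cone $R$. Then for every $v$ there is $w\in F$ with $w-v\in R$. Every $(\zeta,\varphi)\in\Theta$ has $\varphi\in\mathcal D$, so $\Upsilon(0,w-v)=0$. Hence
$$I_s(w)\le\Upsilon(1,w)\le\Upsilon(1,v).$$
By Lemma 1, $\inf_FI_s=0$, and the bound is trivial.

Otherwise the compact set $F_\infty$ is disjoint from $R$. Then there are $\varphi_1,\dots,\varphi_m\in\mathcal D$ with $\max_j\varphi_j>0$ on $F_\infty$. For each $r$, the set $F\cap\{\max_j\varphi_j\le r\}$ is compact, since an unbounded sequence in it would produce a point of $F_\infty$ where $\max_j\varphi_j\le0$.

By dominated convergence, there is $c\ge0$ with $\mathbb E e^{\varphi_j(X)-cS}<1$ for all $j$. The upper bound for compact sets and (5) give
$$\overline L(F)\le\max\{-\inf_FI_s,\ c-r\}.$$
Let $r\to\infty$.

In dimension one, $R$ is a closed convex cone in $\mathbb R$. So $\partial R\subset\{0\}$, and the hypothesis on $F$ always holds. ∎

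Theorem 1(c) follows from Theorem 1(a) and Theorem 4(c).

## 7. The limits of Theorem 4

In this section $S\equiv1$ and the norm is Euclidean. Then (T) holds, and $I_s(w)=\sup_\varphi\{\varphi(w)-\ln\mathbb E e^{\varphi(X)}\}$ is Cramér's rate function.

**Proposition 5.**

- *(a) Let $\xi\ge0$ be any random variable with $\mathbb E e^{\sigma\xi}=\infty$ for all $\sigma>0$. For $X=(1,\xi)$, the upper bound with $I_s$ fails for some closed set.*
- *(b) There are a law on $\mathbb R^2$ and a closed set for which (2) fails, even along integer times.*
- *(c) For every $p>0$, the same failure occurs for some law on $\mathbb R^3$ with $\mathbb E\|X\|^p<\infty$.*

Part (a), a variant of an example in [Z1], shows that the neighbourhoods in Theorem 4(b) cannot be removed. Part (b) also shows that the closed-set upper bound in Cramér's theorem can fail in the plane. Dinwoodie's counterexample [D] is in $\mathbb R^3$, and Slaby's planar example [Sl] concerns an open set.

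*Proof of (a).* Since $\xi$ has no exponential moment, there are increasing positive integers $n_k$ with $\mathbb P[\xi\ge k(n_k+1)]\ge e^{-n_k/k}$. Put $t_k=n_k+\frac12$ and
$$F=\bigcup_k\,\{n_k/t_k\}\times[k,\infty).$$
This set is closed and misses the line $w_1=1$, so $\inf_FI_s=\infty$. On the other hand, $\mu_{t_k}(F)\ge e^{-n_k/k}$, so $\overline L(F)=0$.

*Proof of (b) and (c).* Fix $b\ge1$ and a large integer $n_0$. For $k\ge1$ put
$$n_k=10^kn_0,\qquad m_k=\lceil e^{4n_k}\rceil,\qquad H_k=bn_k+\ln m_k.$$
We will construct disjoint sets $A_k$, each of $m_k$ nonzero points, with $\min_{x\in A_k}\|x\|/n_k\to\infty$ and with the following property.

> (∗) For each $x\in A_k$ there is a linear form $\varphi$ with $\|\varphi\|\le1$, $\varphi(x)=H_k$, and $\varphi\le1$ at all other points of $\bigcup_jA_j$.

Given such sets, let $X$ take each value in $A_k$ with probability $e^{-H_k}$, so that $\mathbb P[X\in A_k]=e^{-bn_k}$. Put the remaining mass, which is at least $\frac12$, at the origin.

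The set $F=\bigcup_kA_k/n_k$ is closed. The event $\{X_1\in A_k,\ X_2=\dots=X_{n_k}=0\}$ shows that
$$n_k^{-1}\ln\mu_{n_k}(F)\ge-b-\ln2.$$
The form in (∗) satisfies $\mathbb E e^{\varphi(X)}\le1+e$. Hence, on $B(x/n_k,1)$,
$$I_s\ge H_k/n_k-1-\ln(1+e)\ge b+1.$$
So (2) fails for $A=F$ and $\delta=1$. It remains to construct the sets.

*In $\mathbb R^2$.* Split the positive integers into consecutive blocks of lengths $m_1,m_2,\dots$. Put $r_0=1$, and $r_i=3H_kr_{i-1}$ for $i$ in the $k$th block. Let $A_k$ consist of the points $(r_i,r_i^2)$ with $i$ in that block. For such a point take
$$\varphi(y_1,y_2)=H_k\big(2y_1/r_i-y_2/r_i^2\big).$$
Its norm is at most $3H_k/r_i\le1$. Its value at $(r_j,r_j^2)$ is $H_k\rho(2-\rho)$, where $\rho=r_j/r_i$. This equals $H_k$ for $j=i$, is negative for $j>i$, and is at most $2/3$ for $j<i$. This proves (b).

*In $\mathbb R^3=\mathbb R^2\times\mathbb R$.* Take $b=20p+1$ and $r_k=e^{10n_k}$. Let $A_k$ consist of the points $(r_ku,r_k^2)$, where $u$ ranges over the $m_k$th roots of unity. Then
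$$\mathbb E\|X\|^p\le2^p\sum_ke^{(20p-b)n_k}<\infty.$$
Put $c=\cos(2\pi/m_k)\ge\frac12$ and $\alpha=H_k/(1-c)$. Since $1-c\ge8/m_k^2$, we have $\alpha\le e^{9n_k}$ when $n_0$ is large. For the point $(r_ku,r_k^2)$ take
$$\varphi(y,y_3)=\alpha\big(\langle u,y\rangle/r_k-c\,y_3/r_k^2\big).$$
Its norm is at most $2\alpha/r_k\le1$. It equals $H_k$ at the chosen point and is nonpositive on the rest of $A_k$. On $A_j$ it is at most $\alpha\rho(1-c\rho)$, where $\rho=r_j/r_k$. This is negative for $j>k$. For $j<k$ it is at most $1$, because $\rho\le e^{-9n_k}$. This proves (c). ∎
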